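\documentclass[a4paper,11pt]{article}
\usepackage[top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tA}{\tilde A}
\newcommand{\tS}{\tilde S}
\DeclareMathOperator{\supp}{supp}

\title{On the Convergence Exponent of the Moment-SOS Hierarchy\\
for Regular Problems and for Singular Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We will show that every Archimedean polynomial optimization problem whose active constraints have independent gradients at the minimizers has a convergence exponent, i.e., the error of the $r$-th moment-SOS relaxation is $r^{-e+o(1)}$ for some $e$, or else decays faster than every power of $r$. The number $1/e$ is a limit of rational invariants of a local approximation problem, with an explicit error bound. On reduced curves with arbitrary singularities and constraints, we will prove more: unless it decays faster than every power, the error is $\Theta(r^{-e})$ with $e$ rational. In both settings, $e$ need not be an integer.
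\end{abstract}

\section{Introduction}

In 1996, G.~Stengle \cite{St} observed that the degree of a sums of squares certificate for $f+\eps$ may have to grow like a power of $1/\eps$. Since J.~B.~Lasserre \cite{La} turned such certificates into an optimization method, one would like to know how fast this method converges on a given input.

\begin{problem}\label{problem}
Does the error $\eps(r)$ of a fixed polynomial optimization problem obey a power law, and if so, what is the exponent?
\end{problem}

Here the error has the following meaning.

\begin{definition}
Let $g_0=1$, let $g_1,\ldots,g_m,h_1,\ldots,h_{m'}\in\R[x]=\R[x_1,\ldots,x_n]$, and let $S\subset\R^n$ be given by $g_i\ge0$ and $h_j=0$. By $M_r$ we denote the set of all
\[ \sum_i g_i\sum_j p_{ij}^2+\sum_j h_jq_j \qquad (\deg p_{ij}\le r,\ \deg q_j\le 2r), \]
and we put $M:=\bigcup_r M_r$. We always assume that $S\neq\emptyset$ and that $M$ is \textbf{Archimedean}, i.e., $C-|x|^2\in M$ for some $C\in\R$. For $f\in\R[x]$, normalized by $\min_S f=0$, the \textbf{error} of order $r$ is
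\[ \eps(r):=\inf\{\eps>0\mid f+\eps\in M_r\}. \]
The problem is called \textbf{regular} if, at each point of $Z:=S\cap\{f=0\}$, the gradients of the $h_j$ and of the vanishing $g_i$ are linearly independent.
\end{definition}

The customary truncation by total degree only shifts $r$ by a bounded amount. Note that regularity puts no condition on the Hessian of $f$ or on the dimension of $Z$.

In 2014, J.~Nie proved that $\eps(r)=0$ for large $r$ under the classical second order optimality conditions \cite{Nie}. In 2021, K.~Fang and H.~Fawzi obtained $\eps(r)=O(r^{-2})$ on the sphere \cite{FF}, and in 2023, L.~Baldi and B.~Mourrain bounded $\eps(r)$ by a negative power of $r$ in general \cite{BM}. Upper and lower bounds for the cube followed \cite{BS,GKV}. These power bounds concern the worst case in a class of problems. Among the problems without finite convergence, the true rate is known for special examples, such as Stengle's, where it is $r^{-2}$ \cite{He}. The recent preprint \cite{HP} conjectures power laws for a list of further instances on the basis of high precision computations. Problem \ref{problem} is our formulation of the general question behind these examples. We know of no earlier result showing that $\log\eps(r)/\log r$ has a limit for all $f$, even on the sphere or the square.

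We will show that this limit exists for every regular problem in any dimension, and that the reciprocal of the exponent can be computed to any precision (Theorem \ref{main}). On a reduced curve, where we need no regularity, we determine $\eps(r)$ up to a constant factor whenever the exponent is finite (Theorem \ref{curves}). For instance, $x^4+xy^5$ has the exponent $40/3$ on the unit square, and there is a plane curve on which $x^8+xy/2$ has the exponent $32/3$. In dimension at least two, we do not remove the term $o(1)$, we do not know whether the exponent is always rational, and we do not treat non-regular problems.

Both proofs replace a certificate of large degree $r$ by local certificates of bounded degree at the scale $1/r$. The existence of the latter is a semialgebraic condition on the scale, and this forces a power law. The use of inequalities of Markov type for lower bounds goes back to \cite{St}. Patching local squares is a technique of Fefferman and Phong \cite{FP}, and smooth squares were turned into polynomial ones by Fourier truncation in \cite{BR}. The next two sections collect the known tools that we need.

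\section{Archimedean Quadratic Modules}

Throughout, $c$ and $C$ denote positive constants that may change from line to line and do not depend on the parameters $r$, $\rho$ and $\eps$. We use freely that a semialgebraic function of $\rho>0$ either vanishes for all small $\rho$ or is asymptotic to $a\rho^e$ with $a\ne0$ and $e$ rational, and that semialgebraic families of non-empty sets have semialgebraic sections (see \cite{BCR}).

\begin{theorem}[Putinar \cite{Pu}]\label{putinar}
Every polynomial that is positive on $S$ lies in $M$.
\end{theorem}

The next lemma is due to Scheiderer (see \cite{Sch05} and \cite{Ma}, Chapter 9). We include a short proof.

\begin{lemma}\label{basic}
If $F\ge0$ on $S$ and $F\in M+F^2\R[x]$, then $F\in M$.
\end{lemma}

\begin{proof}
Let $F-bF^2\in M$, and choose $\lambda>0$ with $\lambda+b\in M$. Then $H:=\lambda F$ satisfies $H(1+H)\in M$. For a positive integer $k\ge\max_SH$, consider the polynomials $s(T):=(1-T/k)^k$ and $a(T):=(1-(1+T)s(T)^2)/T$. We have $a(0)=1$ and $0\le s(T)\le\exp(-T)$ on $[0,k]$, hence $a>0$ on $[0,k]$. By Theorem \ref{putinar}, $a(H)\in M$, and so $H=H^2a(H)+H(1+H)s(H)^2\in M$.
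\end{proof}

On non-singular curves, the saturated preordering of a compact set is finitely generated \cite{Sch03} and stable \cite{Sch18}. Explicitly, this says the following.

\begin{theorem}[Scheiderer]\label{stable}
Let $B$ be the coordinate ring of a non-singular affine curve over $\R$, and let $K$ be a compact semialgebraic set of its real points. There are $q_1,\ldots,q_k\in B$, non-negative on $K$, such that for each finite-dimensional subspace $U\subset B$ there is a finite-dimensional subspace $U'\subset B$ with the following property: every $q\in U$ with $q\ge0$ on $K$ equals $\sum_j q_j\tau_j$, where the $\tau_j$ are sums of squares of elements of $U'$.
\end{theorem}

\section{Polynomial Inequalities}

\begin{theorem}[Sadullaev \cite{Sa}]\label{sadullaev}
Let $W$ be an irreducible complex affine algebraic set, and let $K,K'\subset W$ be compact, with $K$ not pluripolar in $W$. Then there is a constant $C$ such that $\max_{K'}|p|\le C^{\deg p}\max_K|p|$ for all polynomials $p$.
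\end{theorem}

This applies in particular if $K$ contains a real cube in a holomorphic chart of $W$. We will combine it with the following case of the two-constants theorem in order to obtain local Bernstein inequalities (compare \cite{FN}).

\begin{lemma}\label{two}
Let $H$ be holomorphic near the closed upper half-disc of radius $\eta$ about $0$. Suppose $|H|\le1$ on the diameter and $\log|H|\le\kappa$ on the semicircle, where $\kappa\ge0$. Then $\log|H(\zeta)|\le C\kappa|\zeta|/\eta$ at all points of the half-disc with $|\zeta|\le\eta/2$, where $C$ is absolute.
\end{lemma}

\begin{proof}
The harmonic function $\frac{2\kappa}{\pi}\arg\frac{\eta+\zeta}{\eta-\zeta}$ majorizes $\log|H|$.
\end{proof}

Next, we construct a flat variant of the needle polynomials of \cite{KS}.

\begin{lemma}\label{needle}
Fix $K>0$ and integers $1\le a\le b$. For $0<\rho\le1$, put $T:=t/\rho^2$ and $Q:=1+K(T^a+T^b)\in\R[t]$. Then there are $\varphi,\psi\in\R[t]$ of degree $O(1/\rho)$ such that
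\[ 1=\varphi^2Q+t^a\psi,\qquad \varphi\equiv1 \bmod t^a,\qquad \psi\ge0 \text{ on } [0,1]. \]
\end{lemma}

\begin{proof}
For an integer $R\ge2$, the Fej\'er kernel $k(\sin^2\theta):=(\sin R\theta)^2/(R\sin\theta)^2$ is a polynomial $k(t)$ of degree $R-1$. It satisfies $k(0)=1$ and $0\le k\le1/(1+v)$ on $[0,1]$, where $v:=cR^2t$ with an absolute constant $c$. Hence $\varphi_0:=1-(1-k)^a$ satisfies
\[ 0\le\varphi_0\le1-\Big(\frac{v}{1+v}\Big)^a\le\frac1{1+c'\min(v,v^a)} \]
with $c'>0$ depending only on $a$. If $R=\lceil C/\rho\rceil$ with $C$ large, the last denominator is at least $1+2K\min(T,T^a)$. The $b$-th power of this number is at least $Q$, both for $T\le1$ and for $T\ge1$. Thus $\varphi:=\varphi_0^b$ satisfies $\varphi^2Q\le1$ on $[0,1]$. Finally, $\varphi\equiv Q\equiv1\bmod t^a$.
\end{proof}

\section{Local Exponents}

We measure distances in $S$ by the following metric, which is modeled on Dubiner's \cite{Du}.

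\begin{definition}
For $x,z\in S$, let
\[ D(x,z):=|x-z|+\sum_i\big|\sqrt{g_i(x)}-\sqrt{g_i(z)}\big|, \]
and let $B(z,\rho):=\{x\in S\mid D(x,z)\le\rho\}$. For $N\ge0$, we put
\[ \delta_N(\rho):=\sup_{z\in S}\ \inf_{P\in M_N}\ \max_{B(z,\rho)}|f-P|. \]
This is a semialgebraic function of $\rho$. Its order of vanishing at $0$ is called the $N$-th \textbf{local exponent} $e_N$. It is rational or $\infty$.
\end{definition}

\begin{remark}\label{qe}
We have $1\le e_0\le e_1\le\cdots$. Multiplying $x$ or the $g_i$ by positive constants does not change $e_N$. If the data have real algebraic coefficients, $e_N$ can be computed by quantifier elimination and Puiseux expansion.
\end{remark}

\begin{example}\label{square}
Let $S=[0,1]^2$ be described by $x$, $y$, $1-x$, $1-y$, and let $f=x^4+xy^5$. This problem is regular. We claim that $e_N=40/3$ for all $N\ge18$.

On each ball $B((x_0,y_0),\rho)$, there is a square $\sigma(y)$ such that $q:=y^5-\sigma$ is $O(\rho^{10})$. Indeed, take $\sigma=0$ if $y_0\le16\rho^2$, and otherwise the square of the Taylor polynomial of degree $9$ of $y^{5/2}$ at $y_0$. With $\lambda:=\rho^{20/3}$, we get
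\[ x\sigma+\Big(x^2-\frac\lambda4\Big)^2+\frac{(\lambda x+q)^2}{2\lambda}=f+\frac{\lambda^2}{16}+\frac{q^2}{2\lambda}=f+O(\rho^{40/3}). \]

Now suppose $e_N>40/3$. Take the approximations on $B(0,2\rho)$, substitute $x=\rho^{10/3}X$ and $y=\rho^2Y$, and divide by $\rho^{40/3}$. The five summands have bounded degree, and they are non-negative and bounded for $(X,Y)\in[0,1]^2$. A subsequence therefore converges to an identity $X^4+XY^5=\sigma_0+X\sigma_1+Y\sigma_2$ with sums of squares $\sigma_i$. Both $\sigma_0$ and $\sigma_2$ vanish for $X=0$, so they are divisible by $X^2$. Then $Y^5=\sigma_1(0,Y)$ is a sum of squares, which is false.
\end{example}

\section{The One-Dimensional Case}

In this section, $A:=\R[x]/(h_1,\ldots,h_{m'})$ is reduced and of pure dimension one, and the problem need not be regular. We may compute in $A$: division by a Gr\"obner basis for a graded order shows that an element of degree $r$ of the ideal is a combination of the $h_j$ with coefficients of degree at most $r+C$.

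Let $\tA$ be the normalization of $A$, and let $\tS$ be the compact set of real points of the normalized curve at which all $g_i$ are non-negative. Let $\Sigma$ be the finite set of complex points of this curve that lie over a singular point or are isolated zeros of $f$ or of some $g_i$. Every point of $\tS\setminus\Sigma$ is an interior point of $\tS$. Let $\Sigma^+$ be the set of points of $\Sigma\cap\tS$ that are not isolated in $\tS$.

For $z\in\Sigma^+$, we put $w_z:=1$ if both half-branches at $z$ lie in $\tS$, and $w_z:=2$ otherwise. We fix a local parameter $s_z$, which in the second case is taken positive on the half-branch in $\tS$. We write $\nu_z$ and $\gamma_{iz}$ for the orders of $f$ and $g_i$ at $z$, which may be $\infty$, and $p^{(z,l)}$ for the coefficient of $s_z^l$ in the expansion of $p\in\tA$.

\begin{lemma}\label{jets}
There is a constant $C_0\ge1$ with the following property. Let $r$ be large, $\eps>0$, $0<\rho\le1/r$, and $f+\eps=\sum g_ip_{ij}^2$ in $A$ with $\deg p_{ij}\le r$. Then
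\begin{equation}\label{bound}
\sum_j\big(p_{ij}^{(z,l)}\big)^2\le C_0\,\rho^{-w_z(\gamma_{iz}+2l)}\,(\rho^{w_z\nu_z}+\eps)
\end{equation}
for all $z\in\Sigma^+$, all $i$ with $\gamma_{iz}<\infty$ and all $l\ge0$. Here $\rho^\infty:=0$.
\end{lemma}

\begin{proof}
We fix $z$ and $i$ and drop these indices. It suffices to bound the coefficients of $p=\sum_j\lambda_jp_j$ for every real unit vector $\lambda$. Let $\mu:=\rho^{w\nu}+\eps$, and let $k:=w\nu$ if $\nu<\infty$ and $k:=0$ otherwise. Substitute $s=y^w$. For a fixed small $\eta$, all real $y$ with $|y|\le\eta$ give points of $\tS$, and there $gp^2\le f+\eps$. Hence
\[ H(y):=\frac{y^{w\gamma}p^2}{\mu\,(1-\sqrt{-1}\,y/\rho)^k} \]
satisfies $|H|\le C$ on $[-\eta,\eta]$. On $[\eta/2,\eta]$, we have $p^2\le C\mu\rho^{-k}$, so Theorem \ref{sadullaev} gives $|H|\le C^r\rho^{-k}$ on the upper half-disc of radius $\eta$. Since $\rho\,(r+\log(1/\rho))$ is bounded, Lemma \ref{two} yields $|H|\le C$ on the upper half-disc of radius $\rho$. As $p$ is real, $|p|^2\le C\mu\rho^{-w\gamma}$ on the whole circle $|y|=\rho$. Now apply Cauchy's estimate.
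\end{proof}

We fix a non-zero-divisor $t\in\tA$ that vanishes on $\Sigma$, has order $2/w_z$ at each $z\in\Sigma^+$, and satisfies $0<t\le1$ on $\tS\setminus\Sigma$. It is constructed on each component separately. If the component meets $\tS$ in a finite set, any non-zero element of the ideal of $\Sigma$ will do. Otherwise, let $t_0$ be the sum of the squares of generators of this ideal. Choose $t_1$ in the ideal such that, modulo $s_z^2$, $t_1\equiv s_z$ if $w_z=2$ and $t_1\equiv0$ if $w_z=1$. By compactness, $t:=c(t_1+Ct_0)$ works for large $C$ and small $c$.

Let $N_1\ge1$ be an integer such that $t^{N_1}\tA\subset A$, and such that $N_1$ bounds all finite orders of $f$ and of the $g_i$ at points of $\Sigma$. For $\psi\in\R[t]$, the element $t^{N_1}\psi(t)$ is represented by a polynomial of degree $O(1+\deg\psi)$, because every $t^j$ with $j\ge N_1$ is a product of the elements $t^{N_1},\ldots,t^{2N_1-1}$ of $A$.

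\begin{lemma}\label{flat}
If $q\in\tA$ is non-negative on $\tS$, then $F:=t^{3N_1}q$ lies in $M$.
\end{lemma}

\begin{proof}
Let $\tilde M$ be the quadratic module generated by the $g_i$ in $\tA$. We claim that $u:=t^{N_1}q$ lies in $\tilde M+F^2\tA$. This is trivial on components where $q$ vanishes identically. On the others, by the Chinese Remainder Theorem, it suffices to show that $u$ lies in the quadratic module $\hat M$ generated by the $g_i$ in the completed local ring at each zero $z$ of $F$.

If $z\notin\tS$, then $-1\in\hat M$, and $\hat M$ is the whole ring. So let $z\in\tS$, with local parameter $s$. If $u$ is positive on both half-branches, it is a square. Otherwise $z\in\Sigma$, the order of $u$ is at least $N_1$, and on each half-branch where $u<0$, some $g_i$ is negative. Then either some $g_i$ has the same signs as $u$, and $u/g_i$ is a square, or $\hat M$ contains $\pm s^\gamma$ for some $\gamma\le N_1$, and hence the ideal $(s^\gamma)$. This proves the claim.

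Multiplying by $t^{2N_1}$, we obtain $F\in M+F^2A$. Since $F$ vanishes at the singular points, $F\ge0$ on $S$. Now apply Lemma \ref{basic}.
\end{proof}

\begin{definition}
Let $N:=6N_1+1$, and let $n_z:=2N/w_z$ be the order of $t^N$ at $z\in\Sigma^+$. A pair $(\rho,\eps)$ of positive numbers is \textbf{feasible} if there are finitely many $p_{ij}\in A/t^N\tA$ such that $f+\eps=\sum g_ip_{ij}^2$ in this ring and \eqref{bound} holds whenever $z\in\Sigma^+$, $\gamma_{iz}<\infty$ and $l<n_z$. We put $\Delta(\rho):=\inf\{\eps\mid(\rho,\eps)\text{ is feasible}\}$.
\end{definition}

In terms of Gram matrices, feasibility is a semidefinite program of fixed size. So the number of squares can be bounded, and $\Delta$ is semialgebraic. Increasing $\eps$ preserves feasibility, since we may add a constant square.

\begin{theorem}\label{curves}
Suppose $A$ is reduced and of pure dimension one, and let $e$ be the order of vanishing of $\Delta$ at $0$. If $e=\infty$, then $\eps(r)=O(r^{-\beta})$ for every $\beta$. Otherwise $e$ is a positive rational number, and $c\,r^{-e}\le\eps(r)\le C\,r^{-e}$ for all large $r$.
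\end{theorem}

\begin{proof}
By Lemma \ref{jets}, $\Delta(1/r)\le\eps(r)$, and $\eps(r)\to0$ by Theorem \ref{putinar}. This gives $e>0$ and the lower bound. For the upper bound, let $\rho$ be small, and put $\eps:=2\Delta(\rho)$ if $e<\infty$, and $\eps:=\rho^\beta$ with any positive integer $\beta$ if $e=\infty$. We have to show that $f+\eps\in M_r$ for some $r=O(1/\rho)$.

The ring $\tA/t^N\tA$ is a product of local rings. We take the $s_z^l$ with $l<n_z$ as a basis of the factor at $z\in\Sigma^+$, and any bases of the other factors. Choose witnesses $p_{ij}$ of the feasibility of $(\rho,\eps)$ that depend semialgebraically on $\rho$. There is an integer $L$ such that $\eps\ge\rho^L$ and all coordinates of the $p_{ij}$ are at most $\rho^{-L}$ in absolute value. Let $b:=2L+5N$. We lift the basis to $\tA$ in such a way that, at each $z\in\Sigma^+$, the lift of $s_z^l$ is $s_z^l+O(t^b)$ and all other lifts are $O(t^b)$. The resulting lifts of the $p_{ij}$ belong to $A$, because $t^N\tA\subset A$. With these lifts, $P:=\sum g_ip_{ij}^2$ lies in $M_{r_0}$ for some $r_0$ independent of $\rho$, and $G:=f+\eps-P$ lies in $t^N\tA$.

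Put $a:=5N_1$ and $T:=t/\rho^2$. We claim that, for some constant $K$,
\begin{equation}\label{G}
|G|\le K(T^a+T^b)(f+\eps)\quad\text{on }\tS.
\end{equation}
At the isolated points of $\tS$, we have $G=0$. Where $t$ exceeds a fixed positive constant, $|G|\le C\rho^{-2L}\le C\eps T^b$. It remains to consider a fixed small neighborhood of a point $z\in\Sigma^+$, and we drop the index $z$. Replacing each $p_{ij}$ by its Taylor polynomial of degree $<n$ changes $G$ by $O(\rho^{-2L}t^b)=O(\eps T^b)$. After this change, $G$ still has order at least $n$, and it is the sum of $f+\eps$ and of the terms
\[ -\Big(\sum_jp_{ij}^{(l)}p_{ij}^{(l')}\Big)\,g_is^{l+l'}\qquad(l,l'<n,\ \gamma_i<\infty). \]
So we may subtract from each summand its Taylor polynomial of degree $<n$. Let $\mu:=\rho^{w\nu}+\eps$ and $X:=|s|/\rho^w$. By \eqref{bound} and the Cauchy--Schwarz inequality, what remains of the displayed term is $O(\mu X^k)$ with $k=\max(n,\gamma_i+l+l')$. What remains of $f+\eps$ is $O(\mu X^n)$. If $\nu=\infty$, then $\mu=\eps$. If $\nu<\infty$, then
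\[ \mu X^k=|s|^\nu X^{k-\nu}+\eps X^k\le C(f+\eps)(X^{k-\nu}+X^k). \]
Now $X$ is comparable with $T^{w/2}$, and all exponents of $T$ that arise lie between $N-N_1\ge a$ and $b$. This proves \eqref{G}.

Let $Q:=1+K(T^a+T^b)$. Then $Q(f+\eps)-P=t^aq$, where $q$ lies in a fixed finite-dimensional subspace of $\tA$. By \eqref{G}, $q\ge0$ on $\tS\setminus\Sigma$, and $q=K\rho^{-2a}(f+\eps)>0$ on $\tS\cap\Sigma$, since $N>a$. Write $q=\sum q_j\tau_j$ as in Theorem \ref{stable}. Then $t^aq=\sum(t^{3N_1}q_j)(t^{2N_1}\tau_j)$, and Lemma \ref{flat} shows that $Q(f+\eps)\in M_{r_1}$ for some $r_1$ independent of $\rho$.

Finally, by Lemma \ref{needle},
\begin{equation}\label{split}
f+\eps=\varphi(t)^2\,Q\,(f+\eps)+t^a\psi(t)(f+\eps).
\end{equation}
Here $\varphi(t)\in A$ has degree $O(1/\rho)$. By the Markov--Luk\'acs Theorem, $\psi=\sigma+t(1-t)\sigma'$ with sums of squares $\sigma,\sigma'\in\R[t]$ of degree $O(1/\rho)$. Then $t^{2N_1}\sigma$ and $t^{2N_1}\sigma'$ are sums of squares of degree $O(1/\rho)$ in $A$. Applying Lemma \ref{flat} to $1$, $f$, $t(1-t)$ and $t(1-t)f$, we see that both summands in \eqref{split} lie in $M_r$ with $r=O(1/\rho)$.
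\end{proof}

\begin{example}
Let $h_1=y(y-x^8)$, $g_1=1-x^2$ and $f=x^8+xy/2$. In $A$, we have $x^{16}=(x^8-y)^2+y^2$, so $M$ is Archimedean. We claim that $e=32/3$.

Let $\tau:=\rho^{4/3}$ and $\eps:=\tau^8$. Then, in $A$,
\[ f+\eps+\frac{y^2}{16\rho^8}=\Big(\tau^3x+\frac{y}{4\tau^3}\Big)^2+(x^8-\tau^6x^2+\tau^8),\qquad x^8f=(x^8-y)^2+\Big(1+\frac x2\Big)y^2, \]
and $x^8-\tau^6x^2+\tau^8\ge0$ on $\R$. Hence $(1+x^8/\rho^8)(f+\eps)\in M_{r_1}$ with $r_1$ fixed. Now \eqref{split}, with $t=x^2$, $a=b=4$ and $K=1/2$, gives $\eps(r)=O(r^{-32/3})$.

Conversely, let $f+\eps=\sum g_ip_{ij}^2$ with $\deg p_{ij}\le r$ and $0<\eps\le r^{-8}$. The restrictions of the vector $(\sqrt{g_i}\,p_{ij})$ to the two branches at the origin have the form $u$ and $u+x^8v$, where $u=\sum u_lx^l$ and $v=\sum v_lx^l$. Comparing their squared lengths at the order $x^9$, we get $\langle u_0,v_1\rangle+\langle u_1,v_0\rangle=1/4$. Lemma \ref{jets} with $\rho=1/r$ gives $|v_0|\le Cr^4$ and $|v_1|\le Cr^5$. With $\rho=\eps^{1/8}$, it gives $|u_0|\le C\eps^{1/2}$ and $|u_1|\le C\eps^{3/8}$. Thus $\eps\ge c\,r^{-32/3}$.
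\end{example}

\section{Smooth Certificates}

We return to arbitrary dimension. After rescaling, we may assume that $S\subset(-1,1)^n$ and that $g_i\le1/2$ on $S$ for $i\ge1$. By Theorem \ref{putinar}, $M$ contains $1-x_j^2$ and $1-g_i$, and hence also $g_i(1-g_i)=g_i(1-g_i)^2+(1-g_i)g_i^2$.

On the torus $\T:=(\R/2\pi\Z)^{n+m}$, we consider the functions
\[ x_j:=\cos\theta_j\quad(1\le j\le n),\qquad v_i:=\sin^2(\theta_{n+i}/2)\quad(1\le i\le m). \]
A function on $\T$ is called \textbf{even} if it is even in each variable. The even trigonometric polynomials are the polynomials in $x$ and $v$. We write $\|F\|$ for the sum of the absolute values of the Fourier coefficients of $F$. This norm is submultiplicative. The following argument is known for the cube (see \cite{GKV}).

\begin{lemma}\label{cheb}
If $E(x,v)$ is a polynomial of degree at most $R\ge1$, then $\|E\|+E(x,g(x))\in M_r$ for some $r=O(R)$.
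\end{lemma}

\begin{proof}
Let $T_k$ and $U_k$ be the Chebyshev polynomials, and let $u$ be one of the $x_j$ or $1-2g_i$. Then $1-u^2\in M$ and $1-T_k(u)^2=(1-u^2)U_{k-1}(u)^2$. By the identity $1-a^2b^2=(1-a^2)+a^2(1-b^2)$, every product $\Pi$ of such factors $T_k(u)$, one for each $u$, satisfies $1-\Pi^2\in M$. Hence $2(1\pm\Pi)=(1\pm\Pi)^2+(1-\Pi^2)\in M$, and all degrees are $O(R)$ if all $k\le R$. Now $E(x,g(x))$ is a linear combination of such products, and the absolute values of its coefficients add up to $\|E\|$.
\end{proof}

\begin{definition}
A collection of smooth functions depending on a small $\rho>0$ is \textbf{moderate} if there is an $L$ such that it has $O(\rho^{-L})$ members and, for every $k\ge0$, their derivatives of order $k$ are uniformly $O(\rho^{-L-k})$.
\end{definition}

\begin{proposition}\label{truncate}
Let $\beta,\eta>0$. Suppose that, for all small $\rho$, we have an identity
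\[ f+2\rho^\beta=\sum_{i,j}g_i(x)F_{ij}^2+\sum_{i\ge1}(v_i-g_i(x))G_i+\sum_jh_j(x)H_j \]
on $\T$ with a moderate collection of even functions $F_{ij}$, $G_i$, $H_j$. Then, for all small $\rho$, $f+3\rho^\beta\in M_r$ with $r=O(\rho^{-1-\eta})$.
\end{proposition}

\begin{proof}
For each $k$, the Fourier coefficient of any of these functions at $\kappa\in\Z^{n+m}$ is $O(\rho^{-L}(1+\rho|\kappa|)^{-k})$. So the norms are $O(\rho^{-L-n-m})$, and the parts with $|\kappa|>R:=\rho^{-1-\eta}$ have norm $O(\rho^k)$ for every $k$. Delete these parts. The identity remains true if we add a trigonometric polynomial $E$ to the right-hand side, which is even, has degree $O(R)$, and satisfies $\|E\|\le\rho^\beta$ for small $\rho$. It is now an identity in $\R[x,v]$. Substitute $v=g(x)$ and apply Lemma \ref{cheb}.
\end{proof}

\section{The Convergence Exponent of a Regular Problem}

From now on, the problem is regular, and $d:=\max(1,\deg g_1,\ldots,\deg g_m)$. We first pass from a global certificate to local ones.

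\begin{proposition}\label{localize}
Fix $k\ge0$. For all large $r$ and all $0<\rho\le1/(4r)$, we have
\[ \delta_{dk}(\rho)\le\eps(r)+C(r\rho)^{k+1}. \]
\end{proposition}

\begin{proof}
Let $\eps(r)<\eps\le1$, and write $f+\eps=\sum g_ip_{ij}^2$ on $S$ with $\deg p_{ij}\le r$. By compactness, it suffices to approximate $f$ on $B(z,\rho)$ for $z$ near a given $z_0\in S$. If $f(z_0)>0$, the square of the Taylor polynomial of degree $k$ of $\sqrt f$ at $z$ has the error $O(\rho^{k+1})$. So let $z_0\in Z$.

Say $g_1,\ldots,g_a$ are the constraints that vanish at $z_0$. By regularity, the manifold $\{h=0\}$ has analytic coordinates $u_1,\ldots,u_b$ at $z_0$, where $u_l=g_l$ for $l\le a$ and the other $u_l$ are components of $x-z_0$. Substitute $u_l=y_l^2$ for $l\le a$ and $u_l=y_l$ for $l>a$. This gives a map $x=\xi(y)$ that is holomorphic near a closed polydisc of radius $4\eta$. For small $\eta$, it maps the real points of the polydisc into $S$, and $g_i\ge c$ there for $i\notin\{1,\ldots,a\}$. Its graph is an open piece of an irreducible algebraic set.

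Fix $i$ and a real unit vector $\lambda$, and put $p:=\sum_j\lambda_jp_{ij}$. We treat the case $1\le i\le a$. For the other $i$, one omits the factors involving $y_i$ below. The function $H:=y_i\,p(\xi(y))$ satisfies $|H|\le C$ at the real points of the polydisc. By Theorem \ref{sadullaev}, $|H|\le C^r$ on the polydisc. Lemma \ref{two}, applied on the complex line through $\operatorname{Re}y$ in the direction $\operatorname{Im}y$, gives $|H(y)|\le C$ if $|\operatorname{Re}y_l|\le2\eta$ and $|\operatorname{Im}y_l|\le2/r$ for all $l$. Using the maximum principle on $|y_i|\le1/r$, we obtain
\[ |p(\xi(y))|\le\frac{C}{|y_i|+1/r}\quad\text{for these }y. \]

Let $z=\xi(y^0)$, where $y^0$ is real, $|y_l^0|<\eta$ for all $l$, and $y_l^0\ge0$ for $l\le a$. Consider the polydisc in the variables $u$ with center $u(z)$ and radii
\[ R_l:=\frac1r\Big(y_l^0+\frac1r\Big)\quad(l\le a),\qquad R_l:=\frac1r\quad(l>a). \]
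Each of its points comes from some $y$ with $|y_l-y_l^0|\le2/r$ for all $l$. Indeed, for $l\le a$, the square root $y_l$ of $u_l$ with $\operatorname{Re}y_l\ge0$ satisfies $|y_l+y_l^0|\ge\max(y_l^0,|y_l-y_l^0|)$. Hence $|p|\le C/(y_i^0+1/r)$ on this polydisc. For $x\in B(z,\rho)$, we have $|u_l(x)-u_l(z)|\le2r\rho R_l$ for all $l$, and $\sqrt{g_i(x)}\le y_i^0+1/r$. Let $p^*$ be the Taylor polynomial of degree $k$ of $p$ at $u(z)$ in the variables $u$. By Cauchy's estimate,
\[ \sqrt{g_i}\,|p-p^*|\le C(r\rho)^{k+1}\quad\text{on }B(z,\rho). \]

Since $\lambda$ was arbitrary, the vectors $(\sqrt{g_i}\,p_{ij})$ and $(\sqrt{g_i}\,p_{ij}^*)$ have Euclidean distance at most $C(r\rho)^{k+1}$ on $B(z,\rho)$, and the first one is bounded. Thus $P:=\sum g_i(p_{ij}^*)^2$ satisfies $|f+\eps-P|\le C(r\rho)^{k+1}$ there. The $p_{ij}^*$ are polynomials in $x$ of degree at most $dk$, so $P\in M_{dk}$.
\end{proof}

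Conversely, local certificates can be patched.

\begin{proposition}\label{patch}
Let $N\ge0$, let $\beta$ be rational with $0<\beta<e_N$, and let $\eta>0$. Then $\eps(r)=O(r^{-\beta/(1+\eta)})$.
\end{proposition}

\begin{proof}
Put $\delta:=\rho^\beta$. It suffices to construct an identity as in Proposition \ref{truncate}.

Let $V\subset\T$ be the common zero set of the functions $v_i-g_i(x)$ and $h_j(x)$. It is mapped onto $S$ by $x$. Let $U\subset\T$ be the open set on which the differentials of these functions are independent. On $V$, all $dx_j$ are non-zero, and $dv_i\ne0$ unless $g_i(x)=0$. By regularity, $U$ therefore contains all points of $V$ over $Z$. Choose smooth functions $\chi,\chi'$ of $x$ such that $\chi^2+\chi'^2=1$, $\chi'=0$ near $Z$, and the compact set $V_1:=V\cap\{x\in\supp\chi\}$ lies in $U$.

\medskip
1. We first treat $\chi'^2(f+2\delta)$. Each point of $[-1,1]^n$ has a neighborhood on which $\chi'=0$, or $f>0$, or some $h_j\neq0$, or some $g_i<0$. In the last three cases, we write
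\[ f=\big(\sqrt f\,\big)^2,\qquad f=h_j\cdot\frac f{h_j},\qquad f=\big(\sqrt{f+C}\,\big)^2+g_i\big(\sqrt{-C/g_i}\,\big)^2, \]
respectively. A partition of unity by squares gives the required representation of $\chi'^2f$ with smooth functions of $x$ that do not depend on $\rho$. The term $2\delta\chi'^2$ is a square.

\medskip
2. Next, we choose the local certificates. Let $\omega$ be a smooth even function on $\R$ with support in $(-1,1)$ and $\sum_{l\in\Z}\omega(s-l)^2=1$. Rescale it to the grid of mesh $\pi/\lceil1/\rho\rceil$ on the circle, add the two bumps at each pair of distinct grid points $\pm\theta$, and take products over the $n+m$ variables. We obtain a moderate collection of even functions $\omega_\kappa$ on $\T$ with $\sum\omega_\kappa^2=1$. On $V$, we have $\sqrt{g_i(x)}=|\sin(\theta_{n+i}/2)|$, which is even and Lipschitz. Hence there is a constant $C_1$ such that the points of $V$ within distance $\rho$ of $\supp\omega_\kappa$ are mapped into a ball $B(z_\kappa,C_1\rho)$.

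For small $\rho$, we have $\delta_N(2C_1\rho)<\delta$. By compactness of $S$, finitely many elements of $M_N$ suffice to approximate $f$ within $\delta$ on every ball $B(z,C_1\rho)$. So the coefficients of the squares that are needed can be bounded uniformly in $z$. The infimum of such bounds is semialgebraic in $\rho$, and hence less than $\rho^{-L}$ for some $L$. Thus there are $P_\kappa=\sum g_ip_{\kappa ij}^2$, with a bounded number of polynomials $p_{\kappa ij}$ of degree at most $N$ and with coefficients $O(\rho^{-L})$, such that $q_\kappa:=f-P_\kappa$ satisfies $|q_\kappa|\le\delta$ on $B(z_\kappa,C_1\rho)$. On $V$, we get
\begin{equation}\label{onV}
\chi^2(f+2\delta)=\sum_{\kappa,i,j}g_i\,(\chi\omega_\kappa p_{\kappa ij})^2+\sum_\kappa\big(\chi\omega_\kappa\sqrt{2\delta+q_\kappa}\,\big)^2.
\end{equation}

\medskip
3. We show that the functions that are squared in \eqref{onV} are moderate on the manifold $V\cap U$. They are supported in $V_1$, which we cover by finitely many fixed charts. Only the square roots need attention. On a coordinate ball of radius $c\rho$ about a point of $V_1\cap\supp\omega_\kappa$, we have $|q_\kappa|\le\delta$, and $q_\kappa$ differs from its Taylor polynomial of degree $<l$ by $O(\rho^{l-2L})$. For $l\ge2L+\beta$, this polynomial is therefore $O(\delta)$ on the ball. Hence, for each $k$, the derivatives of order $k$ of $q_\kappa/\delta$ at the center are $O(\rho^{-k})$. Since $|q_\kappa/\delta|\le1$, the same holds for $\sqrt{2+q_\kappa/\delta}$.

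\medskip
4. Finally, we extend these functions to $\T$. We compose them with the nearest point retraction onto $V\cap U$ and multiply by a fixed even cutoff function, which equals $1$ near $V_1$ and is supported in a small compact neighborhood of $V_1$ in $U$. The sign changes are isometries that preserve $V$ and $U$, so the extensions are even and moderate. The difference $E$ of the two sides of \eqref{onV} is then even and moderate on $\T$. It vanishes on $V$ and on a fixed neighborhood of $V\setminus U$.

Locally, $E$ is a combination of the $v_i-g_i(x)$ and the $h_j(x)$ with moderate coefficients. Near a point outside $V$, we divide by one of these functions. Near a point of $V\cap U$, they are part of a coordinate system, and we use Hadamard's Lemma. Near a point of $V\setminus U$, we have $E=0$. A fixed partition of unity gives global coefficients, and averaging over the sign changes makes them even. Adding the identity from Step 1 completes the construction.
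\end{proof}

We can now answer Problem \ref{problem} in the regular case. We use the conventions $\log0=-\infty$ and $1/\infty=0$.

\begin{theorem}\label{main}
For every regular problem, the limit
\[ e:=\lim_{r\to\infty}\frac{-\log\eps(r)}{\log r} \]
exists in $[1,\infty]$ and equals $\sup_Ne_N$. For all $k\ge0$,
\[ \frac1e\ \le\ \frac1{e_{dk}}\ \le\ \frac1e+\frac1{k+1}. \]
In particular, if the data have real algebraic coefficients, there is an algorithm that computes $1/e$ to any prescribed precision.
\end{theorem}

\begin{proof}
Let $e^-$ and $e^+$ be the lower and the upper limit. By Proposition \ref{patch}, $1\le e_N\le e^-$ for all $N$.

Let $0<\beta<e^+$. Then $\eps(r)\le r^{-\beta}$ for infinitely many $r$. For these $r$, put $\rho:=r^{-1-\beta/(k+1)}$. Proposition \ref{localize} gives $\delta_{dk}(\rho)\le Cr^{-\beta}$ if $r$ is large. Since $\delta_{dk}$ is semialgebraic, its order of vanishing can be read off along any sequence tending to $0$. Hence $1/e_{dk}\le1/\beta+1/(k+1)$. Letting $\beta$ tend to $e^+$, we obtain
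\[ \frac1{e^-}\le\frac1{e_{dk}}\le\frac1{e^+}+\frac1{k+1}. \]
As $k$ is arbitrary, $e^-=e^+=\sup_Ne_N$. The last assertion follows from Remark \ref{qe}.
\end{proof}

\end{document}
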